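\documentclass[a4paper,10pt]{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath,amscd}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\IM}{\mathrm{Im}\,}
\newcommand{\Ons}{\mathrm{O}^+_{ns}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\tH}{\widetilde{H}}

\begin{document}
\title{Periods of non Sylvester Hessian K3 surfaces via a volume estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We give a short proof of Koike's theorem, which inverts the period map of the Hessian K3 surfaces of non Sylvester
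type by theta constants. An elementary lower bound for the volume of the holomorphic $2$-form replaces the Torelli
theorem, and it also yields the graded ring of modular forms of even weights.
\end{abstract}

\section{Real cycles on the Hessian K3 surfaces}

\subsection{}
Classical invariant theory identifies the moduli space of cubic surfaces with $\PP(1,2,3,4,5)$. By Dardanelli and
van Geemen \cite{DvG}, the surfaces without a Sylvester form make up the divisor $\PP(1,2,3,4)$ on which the last
coordinate vanishes. The Hessian of a general one is birational to
\[
 H(u) \ : \ 1 + \sum_{j=1}^3 \Bigl( x_j + \frac{u_j}{x_j} \Bigr) = 0,
\]
where $u$ lies in
\[
 \UU = \{ u \in \CC^3 \ | \ u_1u_2u_3 \prod (1 \pm 2\sqrt{u_1} \pm 2\sqrt{u_2} \pm 2\sqrt{u_3}) \ne 0 \}.
\]
Let $s_1, s_2, s_3$ be the elementary symmetric polynomials in $u$. The invariants of the cubic surface are
\[
 F_1 = 1 - 4s_1, \quad F_2 = s_2, \quad F_3 = 2s_3, \quad F_4 = s_1s_3,
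\]
and we write $DvG(u) = [F_1:F_2:F_3:F_4] \in \PP(1,2,3,4)$.

\subsection{Koike's theorem}
The period space of this family is a Siegel modular threefold. Koike \cite[Proposition 3.4, Theorem 4.5]{Ko2}
identified its compactification with $\PP(1,2,3,4)$ by four explicit modular forms, in such a way that the period map
becomes $DvG$. The precise statement is Theorem \ref{main} below. His argument uses machine computations in the
Picard lattice, the Torelli theorem, Ibukiyama's structure theorem \cite{Ib}, the divisor of a form of weight $6$,
and the periods of two special subfamilies, with Fourier expansions along one of them.

We use none of these. Our proof has two steps.
\\
(I) \ The volume of the holomorphic $2$-form is bounded from below in terms of $F_1, \dots, F_4$. Since the
Petersson norm of a cusp form is bounded from above, it follows that every modular form pulls back to a polynomial
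in $F_1, \dots, F_4$.
\\
(II) \ Five explicit cycles give the leading terms of the period map at $u = 0$. These terms alone show that
Koike's four forms pull back to constant multiples of $F_1, \dots, F_4$.

Computing rings of modular forms from families of K3 surfaces is a method of Vinberg \cite{V}, who relies on the
Torelli theorem. Wang and Williams \cite{WW} obtain free algebras of modular forms for our lattice by automorphic
methods. The use of a real locus as a cycle in (II) is familiar from mirror symmetry (see \cite{AGIS}).

\subsection{The K3 surfaces} \label{surfaces}
Let $u \in \UU$. The surface $H(u)$ is smooth in $(\CC^{\times})^3$, because a singular point would have
$x_j^2 = u_j$ and $1 + 2\sum x_j = 0$. Its closure in $(\PP^1)^3$ is the surface of degree $(2,2,2)$ given by
\[
 f_u = x_1x_2x_3(1 + x_1 + x_2 + x_3) + u_1x_2x_3 + u_2x_3x_1 + u_3x_1x_2 = 0.
\]
In the chart $\CC^3$, the closure adds the three axes. It is smooth along them except for a node at the origin. The
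involutions $x_j \mapsto u_j/x_j$ carry this chart to the other seven. So the boundary consists of twelve lines and
eight nodes, arranged as the edges and vertices of a cube. Blowing up the nodes gives a smooth family of K3 surfaces
$\tH(u)$ over $\UU$. The form
\[
 \omega_u = \frac{1}{(2\pi i)^2} \, \frac{dx_1 \wedge dx_2}{x_1x_2 \, (u_3/x_3 - x_3)}
\]
is a constant multiple of the residue of $dx_1 \wedge dx_2 \wedge dx_3/f_u$. Hence it is holomorphic and nowhere
zero on $\tH(u)$, and a permutation of the indices multiplies it by the sign of the permutation.

Let $T_u \subset \mathrm{H}_2(\tH(u), \ZZ)$ be the orthogonal complement of the twelve lines and the eight
exceptional curves. These lattices form a local system on $\UU$. We compare them with the lattice
$T = \mathrm{U} \oplus \mathrm{U}(2) \oplus \left< -4 \right>$ of \cite{DvG}, whose basis $e_1, \dots, e_5$ has the
Gram matrix
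\[
 \begin{bmatrix} 0 & 1 \\ 1 & 0 \end{bmatrix} \oplus \begin{bmatrix} 0 & 2 \\ 2 & 0 \end{bmatrix} \oplus [-4].
\]

\subsection{Five cycles}
Suppose that $u_j = a_j^2$, with $a_j > 0$ and $2(a_1 + a_2 + a_3) < 1$. Put $x_j = -a_j e^{\xi_j}$, where
$\xi_j = p_j + iq_j \in \CC/2\pi i\ZZ$. Then
\[
 H(u) \ : \ \sum_{j=1}^3 2a_j \cosh \xi_j = 1, \qquad
 \omega_u = -\frac{1}{4\pi^2} \, \frac{d\xi_1 \wedge d\xi_2}{2a_3 \sinh \xi_3}.
\]
Consider the following compact surfaces in $H(u) \cap (\CC^{\times})^3$:
\begin{align*}
 \sigma \ &: \ \xi_1, \xi_2, \xi_3 \text{ are real}, \\
 \gamma_j \ &: \ \xi_j \text{ is imaginary and the other two are real} \quad (j = 1,2,3), \\
 \gamma_0 \ &: \ \xi_1, \xi_2 \text{ are imaginary and } \xi_3 > 0.
\end{align*}
The surface $\sigma$ bounds a convex body, so it is a sphere. Each of $\gamma_1, \gamma_2, \gamma_3$ is a family of
ovals over a circle, and $\gamma_0$ is a graph over the $(q_1,q_2)$-torus, so these four are tori. All five are
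totally real. We orient $\sigma$ and $\gamma_0$ by the real form $\omega_u$, and $\gamma_1, \gamma_2, \gamma_3$ by
the real form $-i\omega_u$.

\subsection{Proposition} \label{basis}
The five cycles form a basis of $T_u$. An isometry $T_u \cong T$ is given by
\[
 e_1 = \sigma + \gamma_0, \quad e_2 = \gamma_0, \quad e_3 = \gamma_1, \quad e_4 = \gamma_2, \quad
 e_5 = \gamma_3 - \gamma_1 - \gamma_2.
\]
{\bf Proof.}
The cycles avoid the twenty boundary curves, so they belong to $T_u$. The self-intersection of a totally real
surface is minus its Euler number. Thus $\sigma^2 = -2$ and $\gamma_j^2 = 0$ for $0 \le j \le 3$. Complex
conjugation is an isometry which fixes $\sigma, \gamma_0$ and negates $\gamma_1, \gamma_2, \gamma_3$, so these two
sets are orthogonal.

At the point $\xi_1 = \xi_2 = 0$, $\xi_3 > 0$, the cycles $\sigma, \gamma_0, \gamma_1, \gamma_2$ are oriented by
\[
 -dp_1 \wedge dp_2, \quad dq_1 \wedge dq_2, \quad -dq_1 \wedge dp_2, \quad -dp_1 \wedge dq_2.
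\]
This point is the whole of $\sigma \cap \gamma_0$, and it gives $\sigma \cdot \gamma_0 = 1$. It also contributes
$+1$ to $\gamma_1 \cdot \gamma_2$. The only other point of $\gamma_1 \cap \gamma_2$ is $\xi_1 = \xi_2 = 0$,
$\xi_3 < 0$, where both orientations are reversed. So $\gamma_1 \cdot \gamma_2 = 2$, and by symmetry
$\gamma_2 \cdot \gamma_3 = \gamma_3 \cdot \gamma_1 = 2$. Therefore $e_1, \dots, e_5$ have the required Gram matrix.

The boundary curves are $(-2)$-curves whose dual graph is the cube with each edge bisected. A vector in the kernel
of their intersection matrix is a function on this graph. Its value at a midpoint is the mean of the values at the
two ends, and its restriction to the vertices is an eigenvector of the adjacency matrix of the cube with eigenvalue
$1$. This eigenvalue has multiplicity $3$. So the matrix has rank $17$, and $T_u$ has rank $5$.

Since $\left< \sigma, \gamma_0 \right>$ is unimodular, its complement in $T_u$ is an even overlattice of
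$\left< \gamma_1, \gamma_2, \gamma_3 \right>$, which has determinant $16$. A proper overlattice would contain half
the sum of one, two or three of these cycles. In the last two cases the square is odd, so some $\gamma_j/2$ would
lie in $T_u$. Deform $u$ until $a_1 = a_2 = a_3$ and permute the coordinates cyclically. Then both $\gamma_1/2$ and
$\gamma_2/2$ lie in $T_u$, which is impossible because their product is $1/2$.
\hfill $\Box$

\section{The modular group and the periods}

\subsection{The modular group}
We write $\sum z_j e_j \in T \otimes \CC$ as $(z_1, z_2, M)$ with
$M = \begin{bmatrix} z_3 & z_5 \\ z_5 & z_4 \end{bmatrix}$. Its square is $2z_1z_2 + 4\det M$. For a symmetric
matrix $\tau$, put $z(\tau) = (1, -2\det\tau, \tau)$. Then
\begin{equation} \label{pairing}
 z(\tau) \cdot z(\tau') = -2\det(\tau - \tau'), \qquad z(\tau) \cdot \overline{z(\tau)} = 8 \det \IM \tau.
\end{equation}
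The map $\tau \mapsto [z(\tau)]$ identifies the Siegel upper half space $\Si_2$ with one component $\DD_{ns}^+$ of
the domain $\{ [z] \ | \ z \cdot z = 0, \ z \cdot \bar{z} > 0 \}$. Let $\Ons$ be the group of isometries of $T$
preserving this component.

For $g = \begin{bmatrix} A & B \\ C & D \end{bmatrix} \in \Sp_4(\RR)$, the entries of
$\det(C\tau + D) \, z(g\tau)$ are
\begin{equation} \label{minors}
 \det(C\tau + D), \qquad -2\det(A\tau + B), \qquad (A\tau + B) \, \mathrm{adj}(C\tau + D).
\end{equation}
They are linear combinations of the entries of $z(\tau)$. So there is a representation $\rho$ of $\Sp_4(\RR)$ on
$T \otimes \RR$ with
\begin{equation} \label{rho}
 \rho(g) \, z(\tau) = \det(C\tau + D) \, z(g\tau).
\end{equation}
It acts by isometries, by (\ref{pairing}) and the usual formula for $g\tau - g\tau'$.

Let $\G_0(2)_n \subset \Sp_{2n}(\ZZ)$ be defined by $C \equiv 0 \bmod 2$. Let $\G^* = \G_0^*(2)_2$ be generated by
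$\G_0(2)_2$ and $W = \frac{1}{\sqrt{2}} \begin{bmatrix} 0 & -\I_2 \\ 2\I_2 & 0 \end{bmatrix}$.

\subsection{Proposition} \label{group}
We have $\Ons = \pm\rho(\G^*)$, and hence $\DD_{ns}^+/\Ons = \Si_2/\G^*$. The group $\G^*$ is generated by
\[
 \tau \mapsto \tau + B \quad (B = {}^tB \text{ integral}), \qquad
 \tau \mapsto A\tau\,{}^tA \quad (A \in \GL_2(\ZZ)), \qquad
 W : \tau \mapsto -\tfrac{1}{2}\tau^{-1}.
\]
{\bf Proof.}
Up to sign, these three transformations send $(\alpha, \beta, M)$ to
\[
 (\alpha, *, M + \alpha B), \qquad (\alpha, \beta, AM\,{}^tA), \qquad (\beta, \alpha, \mathrm{adj}\,M).
\]
For $g \in \G_0(2)_2$, the polynomials (\ref{minors}) have integer coefficients, and the coefficient of $\det\tau$
in each is even. So $\rho(\G^*) \subset \Ons$. It remains to show that $\Ons$ equals the group $\mathcal{G}$
generated by $-1$ and the three maps above. We use a Euclidean algorithm (compare \cite[Proposition 3.2]{Ko1}).

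Let $g \in \Ons$. A vector $(\alpha, \beta, M)$ in the orbit $\mathcal{G}ge_2$ satisfies $\alpha\beta = -2\det M$,
and has product $1$ with some vector of $T$. So exactly one of $\alpha, \beta$ is odd. Choose such a vector with
$|\alpha|$ positive and minimal. By the third map, every vector of the orbit with this $\alpha$ has $\beta = 0$ or
$|\beta| > |\alpha|$.

Translate so that the entries of $M$ have absolute value at most $|\alpha|/2$. Then $|\beta| \le |\alpha|$, so
$\beta = \det M = 0$. Using $\GL_2(\ZZ)$ and another translation, we get $M = \mathrm{diag}(m, 0)$ with
$|m| \le |\alpha|/2$. The translate with $M = \mathrm{diag}(m, \alpha)$ has $\beta = -2m$, so $m = 0$. Thus our
vector is $\pm e_1$, which is equivalent to $e_2$.

We may therefore assume $ge_2 = e_2$. Then $ge_1 = (1, *, *)$, and after a translation $ge_1 = e_1$. Now $ge_3$ and
$ge_4$ are primitive positive semi-definite matrices of rank one, say $x\,{}^tx$ and $y\,{}^ty$ with
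$x, y \in \ZZ^2$. Their product $2\det(x,y)^2$ equals $2$, so by $\GL_2(\ZZ)$ we may assume that $g$ fixes $e_3$
and $e_4$. Finally $ge_5 = \pm e_5$, and $A = \mathrm{diag}(1,-1)$ realizes the minus sign.
\hfill $\Box$

\subsection{The period mapping}
The Poincar\'e dual of $\omega_u$ lies in $T_u \otimes \CC$. A {\it marking} is an isometry $T_u \cong T$ which
takes it to $\varpi z(\tau)$ for some $\varpi \in \CC^{\times}$ and $\tau \in \Si_2$. Since $\UU$ is connected,
Proposition \ref{basis} provides a marking at every point (change the signs of $e_3, e_4, e_5$ if necessary). Two
markings differ by an element of $\Ons$. Locally $\varpi$ and $\tau$ are holomorphic in $u$, and the period mapping
is the multi-valued map
\[
 Per : \UU \longrightarrow \DD_{ns}^+, \qquad u \mapsto [z(\tau)].
\]
We use on $\Si_2$ the coordinates $\la_j$ and $t_j$ given by
\[
 \tau = \begin{bmatrix} \la_1 + \la_3 & \la_3 \\ \la_3 & \la_2 + \la_3 \end{bmatrix}, \qquad
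 t_j = \exp(2\pi i \la_j).
\]

\subsection{Proposition} \label{asymptotic}
Fix $w \in \RR_{>0}^3$ and put $u = \ep w$. For small $\ep > 0$ the isometry of Proposition \ref{basis} is a
marking, and
\[
 \varpi \to 1, \qquad t_j/\ep \to w_j \qquad (\ep \to 0).
\]
{\bf Proof.}
By the choice of the coordinates, the dual of $\omega_u$ is $\varpi(e_1 + z_2e_2 + \sum \la_j\gamma_j)$. Hence
\[
 \int_{\gamma_0} \omega_u = \varpi, \qquad \int_{\gamma_1} \omega_u = 2\varpi(\la_2 + \la_3).
\]
The first integral is
\[
 \varpi = \frac{1}{4\pi^2} \int_0^{2\pi}\!\!\!\int_0^{2\pi}
 \frac{dq_1 \, dq_2}{\sqrt{(1 - 2a_1\cos q_1 - 2a_2\cos q_2)^2 - 4a_3^2}} = 1 + O(\sqrt{\ep}).
\]
For the second, put $b = 1 - 2a_1\cos q_1$, and use $Y = 2a_2\cosh\xi_2$ as a coordinate on each quarter of the
oval. We get $\int_{\gamma_1} \omega_u = \frac{i}{4\pi^2} \int_0^{2\pi} J \, dq_1$, where
\[
 J = 4\int_{2a_2}^{b - 2a_3} \frac{dY}{\sqrt{(Y^2 - 4a_2^2)((b - Y)^2 - 4a_3^2)}}
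 = \frac{8K(\kappa)}{\sqrt{b^2 - 4(a_2 - a_3)^2}}.
\]
Here $K$ is Legendre's complete elliptic integral, and $1 - \kappa^2 = 16a_2a_3/(b^2 - 4(a_2 - a_3)^2)$. Since
$K(\kappa) = \frac{1}{2}\log\frac{16}{1 - \kappa^2} + o(1)$ as $\kappa \to 1$, and $b = 1 + O(\sqrt{\ep})$, we have
$J = -2\log(u_2u_3) + o(1)$ uniformly in $q_1$. Thus $2\pi i(\la_2 + \la_3) = \log(u_2u_3) + o(1)$. Together with
the two cyclic permutations of this formula, it gives $2\pi i\la_j = \log u_j + o(1)$. In particular
$\IM \la_j > 0$, so $\tau \in \Si_2$.
\hfill $\Box$

\subsection{Proposition} \label{volume}
Put $\mu = \max_j |F_j(u)|^{1/j}$. There is a constant $c_0 > 0$ such that, for every $u \in \UU$ and every
marking,
\[
 8|\varpi|^2 \det \IM\tau = \int_{\tH(u)} \omega_u \wedge \overline{\omega}_u \ \ge \ \frac{c_0}{\mu}.
\]
{\bf Proof.}
The equality follows from (\ref{pairing}). Below, $\ll$ means $\le$ up to an absolute constant. The numbers
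$u_1u_2$, $u_2u_3$, $u_3u_1$ are the roots of
\[
 X^3 - F_2X^2 + F_4X - F_3^2/4,
\]
so their absolute values are $\ll \mu^2$. By symmetry we may assume that $|u_3| \ge |u_1|, |u_2|$. For $j = 1, 2$
we obtain in turn
\begin{gather*}
 |u_j| \le |u_ju_3|^{1/2} \ll \mu, \qquad |1 - 4u_3| = |F_1 + 4u_1 + 4u_2| \ll \mu, \\
 |u_j| = |(1 - 4u_3)u_j + 4u_ju_3| \ll \mu^2.
\end{gather*}
Consider the region $|u_j|^{1/2} \le |x_j| \le 2|u_j|^{1/2}$ $(j = 1,2)$, which $H(u)$ covers twice. On it, the
function $\eta = x_1 + u_1/x_1 + x_2 + u_2/x_2$ satisfies both $|\eta|^2 \ll \mu$ and $|\eta| \ll \mu$. By the
equation of $H(u)$,
\[
 |u_3/x_3 - x_3|^2 = |(1 + \eta)^2 - 4u_3| = |(1 - 4u_3) + 2\eta + \eta^2| \ll \mu.
\]
The volume of the region with respect to $|dx_1 \wedge dx_2/x_1x_2|^2$ does not depend on $u$. So the part of
$H(u)$ above it already contributes $\gg 1/\mu$ to the integral.
\hfill $\Box$

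\section{Graded ring of modular forms}

\subsection{} \label{forms}
Let $M_{2k}$ be the space of holomorphic functions on $\Si_2$ with $f(g\tau) = \det(C\tau + D)^{2k}f(\tau)$ for all
$g \in \G^*$, and let $A(\G^*)_{even} = \bigoplus_{k \ge 0} M_{2k}$. We need three standard facts (see \cite{F}).
\\
(a) Only positive semi-definite matrices occur in the Fourier expansion of $f \in M_{2k}$ (Koecher's principle).
\\
(b) If $f \in M_{2k}$ is a cusp form, then $(\det\IM\tau)^k|f(\tau)|$ is bounded on $\Si_2$.
\\
(c) The cusp forms make up a non-zero ideal. It contains $\chi_{10}(\tau)\chi_{10}(2\tau)$, where $\chi_{10}$ is
Igusa's cusp form of weight $10$.

For $f \in M_{2k}$ we define the pull-back
\[
 f^{\sharp}(u) = \varpi^{-2k} f(\tau).
\]
By (\ref{rho}) and Proposition \ref{group}, it does not depend on the marking. So it is a holomorphic function on
$\UU$, and it is symmetric in $u_1, u_2, u_3$ by \ref{surfaces}.

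For a half-integral symmetric matrix $R$ we have
\[
 \exp(2\pi i \, \mathrm{tr}\,R\tau) = t_1^{R_{11}} \, t_2^{R_{22}} \, t_3^{R_{11} + 2R_{12} + R_{22}}.
\]
So by (a), $f$ is a power series in $t_1, t_2, t_3$, convergent for $|t_j| < 1$. If $f \ne 0$, let $\ini(f)$ be its
homogeneous part of lowest degree $d$. Proposition \ref{asymptotic} gives
\begin{equation} \label{limit}
 \lim_{\ep \to 0} \ep^{-d} f^{\sharp}(\ep w) = \ini(f)(w) \qquad (w \in \RR_{>0}^3).
\end{equation}
In particular, $f \ne 0$ implies $f^{\sharp} \ne 0$.

\subsection{Proposition} \label{polynomial}
There is an injective ring homomorphism
\[
 A(\G^*)_{even} \longrightarrow \CC[X_1, X_2, X_3, X_4], \quad f \mapsto P_f \qquad (\deg X_j = j)
\]
such that, for $f \in M_{2k}$, the polynomial $P_f$ is homogeneous of degree $k$ and
$f^{\sharp} = P_f(F_1, F_2, F_3, F_4)$.
\\ \\
{\bf Proof.}
The map $(u, c) \mapsto X = (cF_1, c^2F_2, c^3F_3, c^4F_4)$ identifies $(\UU/\mathrm{S}_3) \times \CC^{\times}$
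with the complement of a hypersurface in $\CC^4$. Indeed, its inverse is
\[
 c = X_1 + \frac{8X_4}{X_3}, \qquad s_1 = \frac{2X_4}{cX_3}, \qquad s_2 = \frac{X_2}{c^2}, \qquad
 s_3 = \frac{X_3}{2c^3}.
\]
On this complement we define the holomorphic function $P_f(X) = c^kf^{\sharp}(u)$. It is weighted homogeneous of
degree $k$. The map $f \mapsto P_f$ respects sums and products, and it is injective by (\ref{limit}). We must show
that $P_f$ is a polynomial.

If $f$ is a cusp form, then (b) and Proposition \ref{volume} give a constant $C_f$ with
\[
 |P_f(X)| = |c|^k \, \frac{(\det\IM\tau)^k|f(\tau)|}{(|\varpi|^2\det\IM\tau)^k}
 \le C_f \, |c|^k\mu^k = C_f \max_j |X_j|^{k/j}.
\]
By Riemann's extension theorem $P_f$ is entire. Being homogeneous, it is a polynomial.

For a general $f$, take a cusp form $h \ne 0$. Then $P_h \ne 0$, and $P_hP_f^n = P_{hf^n}$ is a polynomial for
every $n \ge 0$. So $P_f$ is a rational function, and every power of its reduced denominator divides $P_h$. Hence
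the denominator is constant.
\hfill $\Box$

\subsection{Theta constants}
For $a, b \in \{0, \frac{1}{2}\}^2$, put
\[
 \theta_{a,b}(\tau) = \sum_{n \in \ZZ^2} \exp[\pi i \, {}^t(n + a)\tau(n + a) + 2\pi i \, {}^t(n + a)b].
\]
We label it by the four digits of $(2a, 2b)$. Following \cite{Ib} and \cite{Ko2}, we put
\begin{gather*}
 \vartheta = \tfrac{1}{4}(\theta_{0000}^4 + \theta_{0001}^4 + \theta_{0010}^4 + \theta_{0011}^4), \qquad
 \chi = 2^{-12}(\theta_{0100}\theta_{0110}\theta_{1000}\theta_{1001}\theta_{1100}\theta_{1111})^2, \\
 \phi_1 = (\theta_{0000}\theta_{0001}\theta_{0010}\theta_{0011})^2, \qquad
 \phi_2 = 2^{-14}(\theta_{0100}^4 - \theta_{0110}^4)^2, \\
 \phi = \phi_1 + 1024\phi_2, \qquad \psi = \phi_1\phi_2.
\end{gather*}
We use the classical duplication and inversion formulas (\cite{Ig}): for even characteristics,
\begin{gather*}
 \theta_{a,b}(\tau)^2 = \sum_{n \in \{0, \frac{1}{2}\}^2} (-1)^{4\,{}^tnb} \,
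 \theta_{n,0}(2\tau) \, \theta_{n+a,0}(2\tau), \\
 \theta_{a,0}(-\tau^{-1})^2 = -\det\tau \cdot \theta_{0,a}(\tau)^2.
\end{gather*}
As in \cite{R}, we express everything by theta constants at $2\tau$. Let $y_0, y_1, y_2, y_3$ be the squares of
$\theta_{0000}, \theta_{0100}, \theta_{1000}, \theta_{1100}$ at $2\tau$. For $\{j,k,l\} = \{1,2,3\}$, put
$v_j = (y_0y_j - y_ky_l)/4$, and define
\[
 G_1 = \sum_{j=0}^3 y_j^2, \qquad G_2 = \sum_{j=1}^3 v_j^2, \qquad G_3 = 2v_1v_2v_3, \qquad
 G_4 = \sum_{j<k} v_j^2v_k^2.
\]

\subsection{Lemma} \label{theta}
(1) \ $(8\vartheta, \ \vartheta^2 - \phi, \ 1024\chi, \ 1024(\psi - \vartheta\chi)) =
(8G_1, \ 8^2G_2, \ 8^3G_3, \ 8^4G_4)$.
\\
(2) \ $G_j \in M_{2j}$.
\\
(3) \ $\ini(G_1) = 1$, and $\ini(G_j) = F_j(t_1, t_2, t_3)$ for $j = 2, 3, 4$.
\\ \\
{\bf Proof.}
(1) \ Let $y_0', y_1', y_2', y_3'$ be the squares of $\theta_{0000}, \theta_{0010}, \theta_{0001}, \theta_{0011}$
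at $\tau$. The duplication formula gives
\begin{equation} \label{hadamard}
 y_0' = y_0 + y_1 + y_2 + y_3, \qquad y_j' = y_0 + y_j - y_k - y_l,
\end{equation}
and
\begin{equation} \label{products}
 (\theta_{0100}\theta_{0110})^2 = 16v_1, \qquad (\theta_{1000}\theta_{1001})^2 = 16v_2, \qquad
 (\theta_{1100}\theta_{1111})^2 = 16v_3.
\end{equation}
It also gives $(\theta_{0100}^4 - \theta_{0110}^4)^2 = 256\Pi$, where $\Pi = y_0y_1y_2y_3$. Let $E_n$ be the
elementary symmetric polynomials in $y_0^2, \dots, y_3^2$. Then
\[
 \vartheta = E_1, \qquad \phi_1 = E_1^2 - 4E_2 + 8\Pi, \qquad \phi_2 = \frac{\Pi}{64}, \qquad
 \chi = v_1v_2v_3 = \frac{\Pi E_1 - E_3}{64}.
\]
Moreover $16v_j^2 = r_j - 2\Pi$, where the $r_j = y_0^2y_j^2 + y_k^2y_l^2$ are the roots of the resolvent cubic.
They satisfy $\sum r_j = E_2$ and $\sum_{j<k} r_jr_k = E_1E_3 - 4\Pi^2$. Hence
\[
 64G_2 = 4E_2 - 24\Pi = \vartheta^2 - \phi, \qquad
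 256G_4 = E_1E_3 - 4\Pi E_2 + 8\Pi^2 = 64(\psi - \vartheta\chi).
\]
(2) \ We check the generators in Proposition \ref{group}. They fix $y_0$ except in the case of $W$. A translation
multiplies $y_1, y_2, y_3$, and hence $v_1, v_2, v_3$, by the signs $(-1)^{B_{22}}$, $(-1)^{B_{11}}$,
$(-1)^{B_{11} + B_{22}}$, whose product is $1$. An element of $\GL_2(\ZZ)$ permutes $y_1, y_2, y_3$, and hence
$v_1, v_2, v_3$. By the inversion formula,
\[
 (y_0, y_1, y_2, y_3)(W\tau) = -\det\tau \cdot (y_0', y_2', y_1', y_3')(\tau).
\]
By (\ref{hadamard}) we have $\sum y_j'^2 = 4G_1$ and $y_0'y_j' - y_k'y_l' = 16v_j$. Therefore
\[
 (G_1, v_1, v_2, v_3)(W\tau) = (2\det\tau)^2 \, (G_1, v_2, v_1, v_3)(\tau),
\]
and $2\det\tau$ is the automorphy factor of $W$.
\\
(3) \ We have $\theta_{a,0}(2\tau) = \sum_{n \in \ZZ^2 + a} t_1^{n_1^2} t_2^{n_2^2} t_3^{(n_1 + n_2)^2}$. So
$y_0 = 1 + \cdots$ and $y_j = 4\sqrt{t_kt_l} \, (1 + \cdots)$, where the dots denote power series in $t$ without
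constant term. Thus $v_j = \sqrt{t_kt_l} \, (1 + \cdots)$, and the assertion follows.
\hfill $\Box$

\subsection{Proposition} \label{ring}
For every $u \in \UU$ and every marking, we have
\begin{equation} \label{thomae}
 G_j(\tau) = \varpi^{2j} F_j(u) \qquad (j = 1, 2, 3, 4).
\end{equation}
The ring $A(\G^*)_{even}$ is freely generated by $G_1, \dots, G_4$, and also by $\vartheta, \phi, \chi, \psi$.
\\ \\
{\bf Proof.}
Let $P = P_{G_j}$. If $j = 1$, then $P$ is a multiple of $X_1$, and (\ref{limit}) gives $P = X_1$. Let $j \ge 2$.
By homogeneity,
\[
 \ep^{-j}G_j^{\sharp}(\ep w) = P(\ep^{-1} - 4s_1(w), \ F_2(w), \ F_3(w), \ F_4(w)).
\]
By (\ref{limit}) and Lemma \ref{theta}, this tends to $F_j(w)$ as $\ep \to 0$. A polynomial in one variable with a
finite limit at infinity is constant. So $P(X_1, F_2(w), F_3(w), F_4(w)) = F_j(w)$ for all $X_1$ and all
$w \in \RR_{>0}^3$. Since $F_2, F_3, F_4$ are algebraically independent, $P = X_j$.

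This proves (\ref{thomae}). It also shows that the injection $f \mapsto P_f$ is onto, so $G_1, \dots, G_4$ are free
generators. By Lemma \ref{theta} (1), so are $\vartheta, \phi, \chi, \psi$.
\hfill $\Box$

\section{Compactification}

\subsection{} \label{satake}
By the theorem of Baily and Borel \cite{BB}, the Satake compactification of $\Si_2/\G^*$ is
$\mathrm{Proj}\,A(\G^*)_{even}$. Its boundary is the union of the images of the rational boundary components. Those
of dimension one correspond to lines in $\QQ^4$, and each of dimension zero lies in the closure of one of them. On
the standard component $\HH$, a modular form $f$ restricts to
\[
 \Phi(f)(\tau_1) = \lim_{y \to \infty} f\Bigl(\begin{bmatrix} \tau_1 & 0 \\ 0 & iy \end{bmatrix}\Bigr),
\]
which is a modular form for $\G_0(2)_1$.

The group $\G^*$ is transitive on lines in $\QQ^4$. Indeed, primitive vectors congruent modulo $2$ are equivalent
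under the principal congruence subgroup of level $2$. The image of $\G_0(2)_2$ in $\Sp_4(\mathbb{F}_2)$ is the
stabilizer of a Lagrangian plane, and by Witt's theorem it has two orbits of non-zero vectors. These give two orbits
of lines, represented by $(1,0,0,0)$ and $(0,0,1,0)$, and $W$ exchanges them. So the whole boundary is the closure
of the image of $\HH$.

The operator $\Phi$ sends $\theta_{x0zw}$ to the theta constant $\theta_{xz}$ of one variable, and $\theta_{x1zw}$
to $0$. By (\ref{products}), $\Phi(v_1) = \Phi(v_3) = 0$ and $\Phi(v_2) = \theta_{10}^4/16$. Hence
$\Phi(G_3) = \Phi(G_4) = 0$, and
\[
 h_1 := \Phi(8G_1) = 4(\theta_{00}^4 + \theta_{01}^4), \qquad h_2 := \Phi(8^2G_2) = \tfrac{1}{4}\theta_{10}^8.
\]

\subsection{Lemma} \label{curve}
The map $[h_1:h_2]$ is an isomorphism $\HH/\G_0(2)_1 \cup \{0, \infty\} \to \PP(1,2)$. It sends $\infty$ to $[1:0]$
and $0$ to $[8:1]$.
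\\ \\
{\bf Proof.}
The form $h_2$ has no zero on $\HH$. At $\infty$ we have $h_1 = 8 + \cdots$ and $h_2 = 64q + \cdots$, where
$q = \exp(2\pi i\tau_1)$. The substitution $\tau_1 \mapsto -1/\tau_1$ exchanges $\theta_{01}^4$ and $\theta_{10}^4$
up to the common automorphy factor, so the value at $0$ is $[4:\frac{1}{4}] = [8:1]$. Thus $h_1^2/h_2$ has exactly
one pole, and it is simple.
\hfill $\Box$

\subsection{Theorem{\rm \ (Koike, \cite{Ko2})}} \label{main}
The ring $A(\G_0^*(2)_2)_{even}$ is the polynomial ring $\CC[\vartheta, \phi, \chi, \psi]$. The map
\[
 \Theta(\tau) = [8\vartheta : \vartheta^2 - \phi : 1024\chi : 1024(\psi - \vartheta\chi)]
\]
is an embedding of $\Si_2/\G_0^*(2)_2 \cong \DD_{ns}^+/\Ons$ into $\PP(1,2,3,4)$, and the diagram
\[
\begin{CD}
 \UU @>Per>> \DD_{ns}^+ \\
 @V DvG VV @VVV \\
 \PP(1,2,3,4) @<\Theta<< \Si_2/\G_0^*(2)_2
\end{CD}
\]
commutes. Moreover $\Theta$ extends to an isomorphism from the Satake compactification
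\[
 \Si_2/\G_0^*(2)_2 \ \cup \ \HH/\G_0(2)_1 \ \cup \ \{0, \infty\}
\]
onto $\PP(1,2,3,4)$, given on the boundary by $[h_1:h_2:0:0]$.
\\ \\
{\bf Proof.}
The two quotients agree by Proposition \ref{group}, and the ring was determined in Proposition \ref{ring}. By Lemma
\ref{theta} (1) we have $\Theta = [G_1:G_2:G_3:G_4]$, so the diagram commutes by (\ref{thomae}). Since the $G_j$ are
free generators, $\Theta$ is an isomorphism from $\mathrm{Proj}\,A(\G^*)_{even}$ onto $\PP(1,2,3,4)$. By
\ref{satake}, it maps the boundary onto the closure of $\{[h_1:h_2:0:0]\}$. By Lemma \ref{curve}, this closure is
the line $X_3 = X_4 = 0$, and it is identified with $\HH/\G_0(2)_1 \cup \{0, \infty\}$.
\hfill $\Box$

\end{document}
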